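\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Semiclassical almost isometry:\\ the unrescaled limit and its exact range}
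\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\fS$ be an isodrastic leaf of half-weighted Bohr-Sommerfeld
isotropic submanifolds of a compact prequantized almost K\"ahler
manifold, and $\Phi_k$ the projectivized BPU maps on $\fS$. We prove
that $k^{-1}\Phi_k^*\omega_{FS}$ tends to the Weinstein form, with no
rescaling of tangent vectors and with an expansion in integer powers
of $k$ that is uniform on Sobolev balls. For points, this is the
Tian-Zelditch theorem. We also find the asymptotics of the pulled-back
metric on the whole $L^2$ unit ball, and the exact range of frequencies
in which almost isometry holds. For a Lagrangian submanifold of a
K\"ahler manifold with a nowhere vanishing half-weight, the range for
the unrescaled form is $o(k^{1/2})$ if the submanifold is totally
geodesic, and $o(k^{1/3})$ otherwise.
\end{abstract}

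\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of
dimension $2n$, $J$ a compatible almost complex structure,
$g=\omega(\cdot,J\cdot)$, and $A\to M$ a Hermitian line bundle with a
connection of curvature $-i\omega$. Let $H_k$ be the span of the
eigensections of $\nabla^*\nabla-nk$ on $A^{\otimes k}$ whose
eigenvalues remain bounded as $k\to+\infty$ \cite{mm}. If $J$ is
integrable, $H_k=H^0(M,A^{\otimes k})$ for $k\gg0$. Under the Kodaira
maps $M\to\mathbb{P}H_k^*$, the form $k^{-1}\omega_{FS}$ pulls back to
$\omega+O(k^{-1})$. This is the theorem of Tian and Zelditch
\cite{tian}, \cite{z}, extended to non-integrable $J$ in \cite{bu},
\cite{sz}, \cite{mm}. Paoletti \cite{p} asked for its analogue with
half-weighted Bohr-Sommerfeld Lagrangian submanifolds in place of
points, Weinstein's form \cite{w} in place of $\omega$, and the BPU
maps of \cite{bpu}, \cite{gt} in place of the Kodaira maps.

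We treat isotropic submanifolds of every dimension $m$, $0\le m\le n$,
so as to include both situations. Let $L_0\subseteq M$ be compact,
connected and isotropic of dimension $m$, and suppose that the holonomy
group of $A|_{L_0}$ has finite order $r$. Let $\fS$ be the space of
pairs $(L,\lambda)$, where $L$ is Hamiltonian isotopic to $L_0$ and
$\lambda$ is a real half-density on $L$ with $\int_L\lambda^2=1$. Set
$E=(TL\oplus JTL)^\perp$; thus $E=0$ in the Lagrangian case. A tangent
vector $W=W(f,\nu,\ell)$ to $\fS$ consists of a real function $f$, a
section $\nu$ of $E$ and a half-density $\ell$, with
$\int_Lf\lambda^2=\int_L\ell\lambda=0$ (\S\ref{s:leaves}). We always
write
$$\lambda=a\cdot\dens_L^{(1/2)},\qquad \ell=b\cdot\dens_L^{(1/2)},$$
and integrate functions on $L$ against the Riemannian density
$\dens_L$. The Weinstein form and its companion metric are
\begin{align*}
\Omega(W,W')&=2\int_L(f\ell'-f'\ell)\,\lambda+\int_L\omega(\nu,\nu')\,\lambda^2,\\
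G(W,W')&=2\int_L(ff'\lambda^2+\ell\ell')+\int_Lg(\nu,\nu')\,\lambda^2.
\end{align*}
Throughout, $k$ is a large multiple of $r$, and $\Phi_k$ is the
projectivized BPU map (\S\ref{s:bpu}). Put $W_k=W(f,\sqrt k\,\nu,k\ell)$
and
$$\cH_k(W,W')=k^{-2}\,\Phi_k^*(g_{FS}-i\omega_{FS})(W_k,W'_k).$$

In these normalizations, the main theorem of \cite{p} says that if $J$
is integrable and $m=n$, then $\cH_k(W,W')$ has an expansion in powers
of $k^{-1/2}$ with leading term $(G-i\Omega)(W,W')$, uniformly on
compact finite-dimensional families of vectors. It does not decide
whether $k^{-1}\Phi_k^*\omega_{FS}$ converges: for $\ell=\ell'=0$ it
bounds this form only by $O(k^{1/2})$. Our first result is that the
Tian-Zelditch statement holds on $\fS$ as it stands.

Let $\|\cdot\|_s$ denote Sobolev norms on $L$, and set
$$\|W\|_s=\|f\|_s+\|\nu\|_s+\|b\|_s,\qquad
\tn{W}_s=\|f\|_{s+1/2}+\|\nu\|_s+\|b\|_{s-1/2}.$$
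The constants in Theorems \ref{t:1}, \ref{t:2} and \ref{t:4} are
independent of $k$, $W$, $W'$. They are uniform when $(L,\lambda)$ is
parametrized by a $\cC^\infty$-compact set of embeddings and
half-densities.

\begin{thm}\label{t:1}
There are exact $2$-forms $\Omega_1,\Omega_2,\dots$ on $\fS$ such that,
for every $N\ge1$ and all $W,W'\in T_{(L,\lambda)}\fS$,
$$\Big|\Big(\frac1k\,\Phi_k^*\omega_{FS}-\Omega-\sum_{j=1}^{N-1}k^{-j}\,\Omega_j\Big)(W,W')\Big|
\le C_N\,k^{-N}\,\tn{W}_N\,\tn{W'}_N .$$
On any compact finite-dimensional smooth family in $\fS$, the expansion
holds in the $\cC^\infty$ topology.
\end{thm}

\begin{cor}\label{c:emb}
Let $\Sigma\subseteq\fS$ be a compact finite-dimensional submanifold on
which $\lambda>0$. For $k\gg0$ the maps $\Phi_k|_\Sigma$ are
embeddings, and $k^{-1}\Phi_k^*\omega_{FS}=\Omega+O(k^{-1})$ in
$\cC^\infty$ on $\Sigma$.
\end{cor}

The metric $\Phi_k^*g_{FS}$ has orders $k^2$, $k$ and $1$ in the
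directions $f$, $\nu$ and $\ell$, so for it a rescaling is necessary.
The next theorem describes $\cH_k$ on the entire $L^2$ unit ball. Let
$\Delta\ge0$ be the Laplacian of $L$, and also the Bochner Laplacian of
$E$ for the unitary connection induced by $\nabla-\frac12J\nabla J$.
Let $(\cdot,\cdot)$ denote $L^2$ Hermitian products, linear in the
first argument; on $E$ we use $\sh=g-i\omega$.

\begin{thm}\label{t:2}
i) Set $z_k(W)=b-i\,(1+\Delta/k)(af)$. Then
$$\Big|\cH_k(W,W')-2\big(e^{-\Delta/k}z_k(W),z_k(W')\big)
-\big(e^{-\Delta/k}(a\nu),a\nu'\big)\Big|\le
\frac{C}{\sqrt k}\,\|W\|_0\,\|W'\|_0 .$$

ii) If $m=n$, there are bilinear forms $\cH^{(j)}$, with
$\cH^{(0)}=G-i\Omega$, such that for every $N\ge1$
$$\Big|\cH_k(W,W')-\sum_{j=0}^{N-1}k^{-j}\,\cH^{(j)}(W,W')\Big|\le
C_N\,k^{-N}\,\|W\|_N\,\|W'\|_N .$$
At no point of $\fS$ can $\|\cdot\|_N$ be replaced by $\|\cdot\|_s$
with $s<N$.
\end{thm}

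Statement ii) contains the theorem of \cite{p}, and shows that all its
half-integer terms vanish.

Since $d\Phi_k$ has finite rank, almost isometry must fail somewhere on
the unit ball when $m\ge1$. We can say exactly where. Say that $W$ has
\emph{frequency at most $\mu$} if $f,\nu,b$ are combinations of
eigensections of $\Delta$ with eigenvalues $\le\mu^2$. Given
$\mu_k\ge1$, say that bilinear forms $B_k$ tend to $B$ \emph{up to
frequency $\mu_k$} if $(B_k-B)(W,W')\to0$ uniformly in the vectors of
frequency at most $\mu_k$ with $\|W\|_0,\|W'\|_0\le1$. Let $\II$ be the
second fundamental form of $L$, $\sH$ its trace, and
$$\sC(U)=\omega\big(U,\II(U,U)\big)\qquad(U\in TL).$$
If $J$ is integrable and $m=n$, then $\sC\equiv0$ precisely when $L$ is
totally geodesic.

\begin{thm}\label{t:3}
Let $m\ge1$, and fix $(L,\lambda)\in\fS$ with $\lambda$ nowhere zero.

i) Let $W^k=W(f_k,\nu_k,\ell_k)$ be $G$-unit vectors. Then
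$(\cH_k-G+i\Omega)(W^k,W')\to0$ uniformly in $G$-unit vectors $W'$ if
and only if, for every $\epsilon>0$, the spectral projections of
$af_k$, $a\nu_k$ and $b_k$ to $\{\Delta>\epsilon k\}$ tend to $0$ in
$L^2$. In particular, $\cH_k\to G-i\Omega$ up to frequency $\mu_k$ if
and only if $\mu_k=o(k^{1/2})$.

ii) $k^{-1}\Phi_k^*\omega_{FS}\to\Omega$ up to frequency $\mu_k$ if and
only if
$$\mu_k=o(k^{1/3})\ \text{ when }\sC\not\equiv0,\qquad
\mu_k=o(k^{1/2})\ \text{ when }\sC\equiv0 .$$
\end{thm}

The proof shows that $\Omega_1\neq0$ when $\sC\not\equiv0$, so the rate
$k^{-1}$ in Theorem \ref{t:1} is optimal. In the setting of \cite{p}
one can compute $\Omega_1$, which amounts to a correction of the
weight. Let $\Omega_{\mathrm{Wein}}$ be Weinstein's form on weighted
Lagrangian submanifolds, and put
$$V=\tfrac3{16}\mathrm{Scal}_M-\tfrac14\mathrm{Scal}_L
+\tfrac1{12}|\II|^2-\tfrac14|\sH|^2,\qquad
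\varsigma=(Va^2-|da|^2)\,\dens_L .$$

\begin{thm}\label{t:4}
Suppose that $J$ is integrable and $m=n$. Let
$\Psi_k(L,\lambda)=(L,\varrho_k)$, where
$\varrho_k=\lambda^2+k^{-1}\big(\varsigma-\lambda^2\int_L\varsigma\big)$.
Then
$$\big|\big(k^{-1}\Phi_k^*\omega_{FS}-\Psi_k^*\Omega_{\mathrm{Wein}}\big)(W,W')\big|
\le C\,k^{-2}\,\tn{W}_2\,\tn{W'}_2 .$$
\end{thm}

The closest asymptotic results since \cite{p} concern states with fixed
amplitudes. Ioos \cite{ioos} expanded the Hermitian products of
isotropic states on almost K\"ahler manifolds in integer powers of $k$;
the parity argument used below is the same as his. Tiba \cite{tiba}
computed the first correction to a Lagrangian state. The function $V$
is his, and his result enters only in Theorem \ref{t:4}. Solomon and
Yavetz \cite{sy} differentiate a related map on positive Lagrangians
exactly, and show that it eventually separates points; Lemma
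\ref{l:diff} is a counterpart of their formula. The comparison with a
heat operator has a precedent in the study of Donaldson's $Q$-operator
\cite{lm}, \cite{lmm}. The main analytic input is the known
near-diagonal expansion of the Bergman kernel, recalled in
\S\ref{s:szego}.

\section{Preliminaries}

Let $\pi:X\to M$ be the unit circle bundle of $A^*$,
$\partial_\theta$ the generator of the circle action, and $\alpha$ the
connection form, so that $\alpha(\partial_\theta)=1$ and
$d\alpha=\pi^*\omega$. The horizontal lift of a vector $\xi$ is
$\xi^\sharp$. Elements of $H_k$ are regarded as functions $\psi$ on $X$
with $\partial_\theta\psi=ik\psi$.

Tensors are extended complex multilinearly. If $\eta$ has type $(0,1)$,
then $\sh(\eta,\cdot)=\sh(\cdot,\overline\eta)=0$. We shall use the
standard fact that the Levi-Civita derivative $\nabla\omega$ has type
$(3,0)+(0,3)$: it vanishes when two of its three arguments have
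opposite types. In particular, its metric traces vanish and
\begin{equation}\label{e:type}
(\nabla_\xi\omega)(\xi',J\xi')=0 .
\end{equation}

\subsection{Half-weighted isotropic and Planckian submanifolds}\label{s:leaves}

The constructions of this subsection go back to \cite{w}; see
\cite{gt}, \cite{p} for half-weights and \cite{gv} for the isotropic
case. A smooth family in $\fS$ is given locally by embeddings
$\iota_t:L\to M$ and half-densities $\iota_t^*\lambda_t$ depending
smoothly on finitely many parameters. Identities between differential
forms on $\fS$ are understood on all such families.

A \emph{Planckian lift} of $L$ is a maximal connected horizontal
submanifold $P\subseteq\pi^{-1}(L)$. It covers $L$ with group
$\mathbb{Z}_r\subseteq S^1$. The pairs $(P,\lambda)$ form a circle
bundle $\widetilde\fS\to\fS$.

Parametrize a path in $\widetilde\fS$ so that $v=\dot\iota_0$ is normal
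to $L$, and let $\ell$ be the derivative of $\iota_t^*\lambda_t$ at
$0$. The velocity of the lifted embeddings $\tilde\iota_t:P\to X$ is
$v^\sharp-f\partial_\theta$, where $f$ descends to $L$ by
$\mathbb{Z}_r$-equivariance. Differentiating
$\tilde\iota_t^*\alpha=0$ gives $df=\omega(v,\cdot)|_{TL}$, that is,
$$v=-J\nabla f+\nu,\qquad \nu\in\cC^\infty(L,E).$$
Denote this tangent vector by $\widetilde W(f,\nu,\ell)$. Every triple
with $\int_L\ell\lambda=0$ occurs: use the flow of a Hamiltonian which
extends $f$ and has differential $\omega(v,\cdot)$ along $L$. By
composing flows, any two tangent vectors occur in one smooth family.
Constant functions $f$ are tangent to the fibres of $\widetilde\fS$,
and on $\fS$ we normalize $f$ by $\int_Lf\lambda^2=0$.

Let $\varrho$ be a density on $L$ depending smoothly on the point of a
family. The $1$-form $-\int_Lf\varrho$ takes the value
$\int_L\alpha(\partial_t\tilde\iota)\,\iota^*\varrho$ on $\partial_t$.
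Hence its differential on $(\widetilde W,\widetilde W')$ is
\begin{equation}\label{e:wein}
\int_L\omega(v,v')\,\varrho+\int_L(f\dot\varrho'-f'\dot\varrho),
\end{equation}
where $\dot\varrho,\dot\varrho'$ are the derivatives of
$\iota^*\varrho$ along the two vectors. Here
$\omega(v,v')=\omega(\nu,\nu')$. For $m=n$, (\ref{e:wein}) is
$\Omega_{\mathrm{Wein}}$. Taking $\varrho=\lambda^2$, we see that
Weinstein's connection form
\begin{equation}\label{e:theta}
\vartheta(\widetilde W)=-\int_Lf\lambda^2
\qquad\text{satisfies}\qquad d\vartheta=\Omega .
\end{equation}

\subsection{Projectivized BPU maps}\label{s:bpu}

As $r\,|\,k$, the restriction to $P$ of $\psi\in H_k$ descends to $L$.
Define $\widetilde\Phi_k:\widetilde\fS\to H_k^*$ by
$$\widetilde\Phi_k(P,\lambda)(\psi)=\int_La\,\psi|_P .$$
Where this is nonzero, its class $\Phi_k(L,\lambda)\in\mathbb{P}H_k^*$
does not depend on $P$. The BPU state used in \cite{p} is a multiple of
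the Riesz representative of $\widetilde\Phi_k(P,\lambda)$. We use the
dual space so that $\Phi_k$ is the Kodaira map when $m=0$.

The Fubini-Study structure is normalized so that $\mathcal O(1)$ has
curvature $-i\omega_{FS}$. Pulled back to $H_k^*\setminus\{0\}$, it is
\begin{equation}\label{e:fs}
(g_{FS}-i\omega_{FS})_\phi(\dot\phi,\dot\phi')
=2\,\frac{(\dot\phi,\dot\phi')}{(\phi,\phi)}
-2\,\frac{(\dot\phi,\phi)(\phi,\dot\phi')}{(\phi,\phi)^2},
\end{equation}
and $\omega_{FS}=d\beta$ for the Berry form
$\beta_\phi(\dot\phi)=\im(\dot\phi,\phi)/(\phi,\phi)$.

\subsection{Gaussian kernels on $L$}

Let $\rho$ be the distance on $L$, $h=k^{-1/2}$, and
$\cG_k=(k/4\pi)^{m/2}e^{-k\rho^2/4}$. We consider sequences of
complex-valued, real bilinear forms
$$B_k(\sigma,\sigma')=\iint_{L\times L}B_k(x,y)\big(\sigma(x),\sigma'(y)\big)$$
with smooth kernels, on sections of two vector bundles over $L$.

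\begin{defn}
Let $w\in\mathbb{Z}$. We write $B\in\cK_w$ if, for every $N$, the
kernel $B_k$ is equal up to $O(k^{-N})$ in $\cC^N$ to a finite sum of
terms $k^q\,c(x,y)\,\cG_k$. Here $q\in\mathbb{Z}$, and $c$ is smooth,
supported near the diagonal, and vanishes there to order at least
$2q+w$. We call $w$ the \emph{index}.
\end{defn}

For $B\in\cK_w$, in local trivializations,
$h^{m-w}B_k(\exp_y(hz),y)$ tends to
$(4\pi)^{-m/2}p(y,z)e^{-|z|^2/4}$, where $p$ is a polynomial in $z$.
The \emph{symbol} of $B$ is
\begin{equation}\label{e:sym}
\sym_w(B)=(4\pi)^{-m/2}\int_{T_yL}p(y,z)\,e^{i\zeta\cdot z-|z|^2/4}\,dz
=e^{-|\zeta|^2}\big(e^{\sum\partial_{z_l}^2}p\big)(y,2i\zeta).
\end{equation}
Different $q$ contribute to different degrees in $p$, so the symbol
vanishes if and only if $B\in\cK_{w+1}$.

Taking real or imaginary parts preserves $\cK_w$, and
$k\,\cK_w=\cK_{w-2}$. By integration by parts, inserting a differential
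operator of order $j$ in either argument maps $\cK_w$ to $\cK_{w-j}$.
It multiplies the symbol by the principal symbol of the operator
(with $\partial\mapsto i\zeta$), evaluated at $\zeta$ for the first
argument and at $-\zeta$ for the second. By the small time expansion of
the heat kernel (Theorem 2.30 of \cite{bgv}), the form
$(e^{-\Delta/k}\sigma,\sigma')$ lies in $\cK_0$, and its symbol is
$e^{-|\zeta|^2}$ times the pointwise Hermitian product.

\begin{lem}\label{l:calc}
Let $B\in\cK_w$. For each integer $j\ge w/2$ there is a differential
operator $D_j$ of order at most $2j-w$ such that, whenever
$N\in\frac12\mathbb{Z}$ and $s+s'\ge2N-w$,
$$\Big|B_k(\sigma,\sigma')-\sum_{w/2\le j<N}k^{-j}\int_LD_j\sigma\cdot\sigma'\Big|
\le C\,k^{-N}\,\|\sigma\|_s\,\|\sigma'\|_{s'} .$$
The symbol of order $2j-w$ of $D_j$ is the part of that degree in the
Taylor series of $\sym_w(B)$ at $\zeta=0$. In particular,
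\begin{equation}\label{e:l2}
|B_k(\sigma,\sigma')|\le C\,k^{-w/2}\,\|\sigma\|_0\,\|\sigma'\|_0 .
\end{equation}
\end{lem}

\begin{proof}
Using a partition of unity, work in a chart, where
$\rho^2=g_y(x-y,x-y)+O(|x-y|^3)$. Apply Taylor's formula to $c$, to the
volume density, and to the exponential of $k\,O(|x-y|^3)$. Recall that
$|x-y|^je^{-\epsilon k|x-y|^2}=O(h^j)$. Thus, up to $O(k^{-N'})$ in
$\cC^{N'}$, with $N'$ as large as we like, the kernel is a finite sum
of terms
$$c(y)\,k^{q+m/2}\,(x-y)^I\,e^{-kg_y(x-y,x-y)/4},\qquad w':=|I|-2q\ge w .$$
For large $N'$ the error satisfies the required bound.

Such a term is the kernel of the pseudodifferential operator with full
symbol $h^{w'}F(y,h\zeta)$, where $F$ is a Schwartz function of $\zeta$
with the parity of $w'$. Let $F_l$ be its Taylor component of degree
$l$ at $\zeta=0$. Then $F_l=0$ unless $w'+l=2j$ is even, in which case
$h^{w'+l}F_l=k^{-j}F_l$ and $l\le2j-w$. These polynomials define the
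$D_j$, and the terms with $w'=w$ give the stated principal symbols.

Put $\kappa=2N-w'$ and $F^\flat=F-\sum_{0\le l<\kappa}F_l$. The
remainder has symbol $k^{-N}h^{-\kappa}F^\flat(y,h\zeta)$. We have
$$|\partial_\zeta^IF^\flat|\le C|\zeta|^{\kappa-|I|}\quad(|I|\le\kappa),\qquad
|\partial_\zeta^IF^\flat|\le C(1+|\zeta|)^{\kappa-|I|}\quad(|I|\ge\kappa),$$
and likewise after differentiating in $y$. Since
$h/(1+h|\zeta|)\le1/(1+|\zeta|)$, the symbols
$h^{-\kappa}F^\flat(y,h\zeta)$, $0<h\le1$, are bounded in
$S^\kappa_{1,0}\subseteq S^{2N-w}_{1,0}$. Sobolev continuity of
pseudodifferential operators gives the estimate. The $D_j$ do not
depend on the choices made, by uniqueness of asymptotic expansions.
Finally, (\ref{e:l2}) is the case $N=w/2$.
\end{proof}

The constants here involve finitely many derivatives of the data, and
the $D_j$ depend smoothly on parameters if the data do. The kernels
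used below are heat kernels, or arise from fixed kernels on $X\times X$
by differentiation and restriction. This gives the uniformity in
$(L,\lambda)$ stated in the Introduction.

\subsection{The Szeg\"o kernel near the diagonal}\label{s:szego}

Let $x,y\in X$ have nearby projections, and write
$\pi(x)=\exp_{\pi(y)}Z$. Define $\theta(x,y)$ modulo $2\pi$ by
requiring that $e^{-i\theta}x$ be the parallel transport of $y$ along
$\gamma(t)=\exp_{\pi(y)}(tZ)$, $0\le t\le1$. Set
$$\varphi(x,y)=-\tfrac14|Z|^2+i\,\theta(x,y),\qquad\text{so that}\quad
\varphi(y,x)=\overline{\varphi(x,y)}.$$
A subscript $x$ or $y$ on a vector indicates the variable on which it
acts.

\begin{lem}\label{l:phase}
For $\xi\in T_{\pi(y)}M\otimes\mathbb{C}$,
\begin{equation}\label{e:dphi}
\xi^\sharp_y\varphi=\tfrac12\,\sh(Z,\xi)-\tfrac i6\,(\nabla_Z\omega)(Z,\xi)+O(|Z|^3).
\end{equation}
If $x,y\in P$ are close and $\pi(x)=\exp^L_{\pi(y)}U$, then
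$Z=U+O(|U|^2)$ and
\begin{equation}\label{e:phiL}
\varphi(x,y)=-\tfrac14|U|^2-\tfrac i{12}\,\sC(U)+O(|U|^4).
\end{equation}
\end{lem}

\begin{proof}
Move $x$ and $y$ horizontally, and let $Y$ be the resulting Jacobi
field along $\gamma$. Evaluating $d\alpha=\pi^*\omega$ on the family of
horizontal lifts of the geodesics gives
\begin{equation}\label{e:var}
\delta\theta=-\int_0^1\omega(\dot\gamma,Y)\,dt .
\end{equation}
If only $y$ moves, then in a parallel frame $Y=(1-t)\xi+O(|Z|^2)$ and
$\omega_{\gamma(t)}=\omega+t\nabla_Z\omega+O(|Z|^2)$. Also
$\delta|Z|^2=-2g(Z,\xi)$. This proves (\ref{e:dphi}).

In normal coordinates of $M$ at $\pi(y)$, the geodesic of $L$ with
initial velocity $U$ is $Z(s)=sU+\frac12s^2\II(U,U)+O(|U|^3)$. Hence
$|Z(1)|^2=|U|^2+O(|U|^4)$. Let $x$ follow its horizontal lift. By
(\ref{e:var}),
$$\frac{d\theta}{ds}=-\int_0^1t\,\omega_{tZ(s)}\big(Z(s),Z'(s)\big)\,dt
=-\frac{s^2}4\,\sC(U)+O(|U|^4).$$
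Integration over $[0,1]$ gives (\ref{e:phiL}).
\end{proof}

Let $\Pi_k$ be the orthogonal projector onto $H_k$, with kernel
$\sum_l\psi_l(x)\overline{\psi_l(y)}$ for an orthonormal basis
$(\psi_l)$. For $F\in\cC^\infty(M)$, let $K_{k,F}$ be $(2\pi/k)^n$
times the kernel of $\Pi_kF\Pi_k$, and put $K_k=K_{k,1}$. Let $\chi$ be
a cut-off on $M\times M$ equal to $1$ near the diagonal.

\begin{prop}\label{p:szego}
There are polynomials $p_j$ on $T_{\pi(y)}M$, smooth in $\pi(y)$ and of
the parity of $j$, with $p_0=F(\pi(y))$, such that for every $N$ and
all sufficiently large $N'$
$$K_{k,F}=\chi\,e^{k\varphi}\sum_{j\le N'}k^{-j/2}p_j(\sqrt k\,Z)+O(k^{-N})
\quad\text{in }\cC^N(X\times X).$$
If $F=1$, then $p_1=0$.
\end{prop}

\begin{proof}
With the remainder measured in $\cC^0$, this is the known near-diagonal
expansion combined with rapid off-diagonal decay. See Theorem 1.18 of
\cite{mm} and \S2 of \cite{lmm} for $F=1$, and \cite{ilmm} for general
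$F$; both are summarized in \S2.2 of \cite{ioos}. We have put one point
at the centre of the normal coordinates, and absorbed the Taylor series
of the Jacobian factor into the $p_j$.

By elliptic estimates for the eigensections, the $\cC^{2N}$ norm of the
remainder is bounded by a power of $k$ whose exponent does not depend
on $N'$. The inequality
\begin{equation}\label{e:interp}
\|\cdot\|_{\cC^N}^2\le C\,\|\cdot\|_{\cC^0}\,\|\cdot\|_{\cC^{2N}}
\end{equation}
then gives the estimate in $\cC^N$.

The vanishing of $p_1$ is implicit in the computations of \cite{mm};
here is a direct argument. Use the coordinates $z=\sqrt k\,Z$, and
trivialize $A$ by radial parallel transport. For bounded $z$,
$$k^{-1}(\nabla^*\nabla-nk)=\mathcal L_0+h\,\mathcal L_1+O(h^2).$$
Here $\mathcal L_0$ is the flat model, whose $L^2$ kernel consists of
holomorphic multiples of $e^{-|z|^2/4}$, and
$$\mathcal L_1=2i\,\alpha_2\cdot\partial+i\operatorname{div}\alpha_2+2\,\alpha_1\cdot\alpha_2,
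\quad \alpha_1=\tfrac12\omega(z,\cdot),\quad
\alpha_2=\tfrac13(\nabla_z\omega)(z,\cdot).$$
The operator $\mathcal L_1$ annihilates radial functions. Indeed
$\alpha_2$ vanishes on the radial vector, $\operatorname{div}\alpha_2$
is a trace of $\nabla\omega$, and $\alpha_1\cdot\alpha_2=0$ by
(\ref{e:type}). On the other hand $(\nabla^*\nabla-nk)K_k(\cdot,y)$ is
bounded, by the definition of $H_k$ and the Cauchy-Schwarz inequality.
Therefore $\mathcal L_0(p_1e^{-|z|^2/4})=0$, and $p_1$ is holomorphic.
Hermitian symmetry of $K_k$ gives $\overline{p_1(z)}=p_1(-z)=-p_1(z)$.
An odd holomorphic polynomial with imaginary values is zero.
\end{proof}

\section{The asymptotics of the differential of BPU maps}

We begin with an exact formula for $d\widetilde\Phi_k$.

\begin{lem}\label{l:diff}
For $\widetilde W=\widetilde W(f,\nu,\ell)$ and $\psi\in H_k$,
$$d\widetilde\Phi_k(\widetilde W)(\psi)=\int_L\big(u\,\psi+\xi^\sharp\psi\big)\big|_P,$$
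where
\begin{equation}\label{e:uxi}
u=b-\tfrac12\,a\,g(\sH,v)-i\big(kaf+d^*(a\,df)\big),\qquad
\xi=a\nu+ia(\nabla f+iJ\nabla f).
\end{equation}
\end{lem}

\begin{proof}
We have $a_t\,\dens_{L_t}=\lambda_t\cdot\dens_{L_t}^{(1/2)}$. By the
first variation of volume, its pull-back to $L$ has derivative
$\big(b-\frac12a\,g(\sH,v)\big)\dens_L$. The derivative of
$\psi\circ\tilde\iota_t$ is $v^\sharp\psi-ikf\psi$. Now
$av=\xi-ia\nabla f$, and $(\nabla f)^\sharp$ is tangent to $P$, so the
term containing it can be integrated by parts.
\end{proof}

Note that $\xi$ is a section of the real subbundle
$E\oplus T^{0,1}M|_L$ of $TM\otimes\mathbb{C}$. For complex functions
$u,u'$ on $L$ and sections $\xi,\xi'$ of this subbundle, define
\begin{align*}
Q(u,u')&=(k/4\pi)^{m/2}\iint u(x)\,\overline{u'(y)}\,K_k,\\
R(u,\xi')&=(k/4\pi)^{m/2}\iint u(x)\,\overline{\xi'}{}^\sharp_yK_k,\\
S(\xi,\xi')&=(k/4\pi)^{m/2}\iint \xi^\sharp_x\,\overline{\xi'}{}^\sharp_yK_k .
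\end{align*}
The integrands are restricted to $P\times P$, and descend to
$L\times L$. Let $c_k=(k/2\pi)^n(4\pi/k)^{m/2}$. Summing over an
orthonormal basis of $H_k$, Lemma \ref{l:diff} shows that
$c_k^{-1}\big(d\widetilde\Phi_k(\widetilde W),d\widetilde\Phi_k(\widetilde W')\big)$
equals
\begin{equation}\label{e:T}
T(W,W'):=Q(u,u')+R(u,\xi')+\overline{R(u',\xi)}+S(\xi,\xi').
\end{equation}

\begin{lem}\label{l:QRS}
\begin{enumerate}
\item $Q\in\cK_0$, and its kernel is
$\big(1-\frac{ik}{12}\sC(U)\big)\cG_k$ modulo $\cK_2$.
\item $R\in\cK_0$. For $\xi'$ of type $(0,1)$, its kernel is
$-\frac{ik}6(\nabla_U\omega)(U,\overline{\xi'})\,\cG_k$ modulo $\cK_1$.
\item $S\in\cK_{-2}$, and its kernel is
$\frac k2\,\sh(\xi,\overline{\xi'})\,\cG_k$ modulo $\cK_{-1}$. Its
restriction to pairs of sections of type $(0,1)$ lies in $\cK_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that a term $k^qc\,e^{k\varphi}$, with $q\in\mathbb{Z}$ and
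$c\in\cC^\infty(M\times M)$, has index at least $w$ if $c$ vanishes to
order $2q+w$ on the diagonal. By parity, the $j$-th summand in
Proposition \ref{p:szego} is a sum of such terms of index at least $j$.
Thus $K_k=\chi e^{k\varphi}$ modulo terms of index at least $2$. By
(\ref{e:dphi}), a horizontal derivative lowers the index by at most
one.

On $P\times P$ we have $\varphi=-\rho^2/4+O(\rho^3)$ near the diagonal.
Since $L$ is embedded, all terms are rapidly decreasing away from the
diagonal of $L\times L$. Expanding $e^{kO(\rho^3)}$, we see that
restriction followed by multiplication by $(k/4\pi)^{m/2}$ takes terms
of index at least $w$ into $\cK_w$. Statement 1 now follows from
(\ref{e:phiL}).

Modulo $\cK_1$, the kernel of $R$ comes from
$k(\overline{\xi'}{}^\sharp_y\varphi)e^{k\varphi}$. On $L\times L$ the
term $\sh(Z,\overline{\xi'})$ in (\ref{e:dphi}) is $O(\rho^2)$ if
$\xi'\in E$, and zero if $\xi'$ has type $(0,1)$. This proves 2.

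Modulo $\cK_0$, the kernel of $S$ comes from
$$\Big(k\,\xi^\sharp_x\overline{\xi'}{}^\sharp_y\varphi
+k^2(\xi^\sharp_x\varphi)(\overline{\xi'}{}^\sharp_y\varphi)\Big)e^{k\varphi}.$$
By the previous paragraph and the symmetry of $\varphi$, the second
summand is $k^2O(\rho^4)$, and so contributes to $\cK_0$.
Differentiating (\ref{e:dphi}) in $Z$ gives
$\xi^\sharp_x\overline{\xi'}{}^\sharp_y\varphi
=\frac12\sh(\xi,\overline{\xi'})+O(\rho)$. If $\xi$ and $\xi'$ have
type $(0,1)$, the first term of (\ref{e:dphi}) vanishes identically,
and we get instead
$$-\tfrac i6\big[(\nabla_\xi\omega)(Z,\overline{\xi'})
+(\nabla_Z\omega)(\xi,\overline{\xi'})\big]+O(\rho^2)=O(\rho^2),$$
because $\xi$ and $\overline{\xi'}$ have opposite types. This proves 3.
\end{proof}

Formulas (\ref{e:uxi}) and (\ref{e:T}) define $T$ on all triples
$(f,\nu,\ell)$, without integral constraints. Number the components
$b,\nu,f$ by $j=0,1,2$ respectively, and let $T^{jj'}$ be the
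corresponding blocks of $T$. Consider the model form
$$T_\circ(W,W')=\big(e^{-\Delta/k}u_\circ,u_\circ'\big)
+\frac k2\big(e^{-\Delta/k}(a\nu),a\nu'\big),\qquad
u_\circ=b-i(k+\Delta)(af).$$

\begin{prop}\label{p:blocks}
$T^{jj'}\in\cK_{-j-j'}$ and
$T^{jj'}-T_\circ^{jj'}\in\cK_{1-j-j'}$.
\end{prop}

\begin{proof}
On the component $j$, inserting $u_\circ$ in a form lowers its index by
at most $j$. Both $u-u_\circ$ and $\xi$ are independent of $k$ and of
$b$, of order $0$ in $\nu$, and of order at most $1$ in $f$. Inserting
either of them therefore lowers the index by at most $j-1$.

Now apply Lemma \ref{l:QRS} to (\ref{e:T}), working modulo
$\cK_{1-j-j'}$. The terms in $R$ drop out. The term $Q(u,u')$ may be
replaced by $Q(u_\circ,u_\circ')$, and then by the first term of
$T_\circ$. Only the $E$-components of $\xi,\xi'$ contribute to
$\sh(\xi,\overline{\xi'})$, so $S(\xi,\xi')$ may be replaced by the
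second term of $T_\circ$.
\end{proof}

Let $W_\lambda$ be the triple $(0,0,\lambda)$. For it, the formula of
Lemma \ref{l:diff} returns $\widetilde\Phi_k(P,\lambda)$ itself. Put
$\cN_k=T(W_\lambda,W_\lambda)$ and $\cP_k(W)=T(W,W_\lambda)$. In Lemma
\ref{l:calc} we may place all derivatives on the fixed smooth function
$a$. With Proposition \ref{p:blocks}, this gives:

\begin{cor}\label{c:NP}
There are expansions
$$\cN_k\sim1+\sum_{j\ge1}k^{-j}\cN^{(j)},\qquad
\cP_k(W)\sim-ik\int_Lf\lambda^2+\sum_{j\ge0}k^{-j}\cP^{(j)}(W).$$
The $\cP^{(j)}$ are bounded for $\|\cdot\|_0$, and the remainder after
the terms $j<N$ is $O(k^{-N})\|W\|_0$. If $f=0$ and $\nu=0$, then
$\cP^{(0)}(W)=\int_L\ell\lambda$.
\end{cor}

In particular $\Phi_k$ is defined at $(L,\lambda)$ for $k\gg0$, and by
(\ref{e:fs})
\begin{equation}\label{e:pull}
\Phi_k^*(g_{FS}-i\omega_{FS})(W,W')=\frac{2\,T(W,W')}{\cN_k}
-\frac{2\,\cP_k(W)\,\overline{\cP_k(W')}}{\cN_k^2}.
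\end{equation}

\section{Proofs of the Theorems}

\subsection{Proof of Theorem \ref{t:1} and Corollary \ref{c:emb}}

The blocks $T_\circ^{00}$ and $T_\circ^{22}$ are real, and
$T_\circ^{jj'}=0$ for $j+j'$ odd. By Proposition \ref{p:blocks},
$k^{-1}\im T^{jj'}\in\cK_w$, with $w$ as follows:
\begin{equation}\label{e:table}
\begin{array}{c|ccccc}
j+j'&0&1&2&3&4\\ \hline
w&3&2&0&0&-1
\end{array}
\end{equation}
The norm $\tn{\cdot}_N$ gives the component $j$ the Sobolev exponent
$s_j=N+(j-1)/2$, and in every case $s_j+s_{j'}\ge2N-w$. Apply Lemma
\ref{l:calc} and Corollary \ref{c:NP} to (\ref{e:pull}), recalling that
$\int_Lf\lambda^2=0$. We obtain an expansion
$$k^{-1}\Phi_k^*\omega_{FS}\sim\sum_{j\ge0}k^{-j}\,\Omega_j$$
with the stated remainder estimates.

It remains to identify the coefficients. A priori $\Omega_0$ could
contain a first order operator pairing $f$ with $f'$. To exclude this
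we pass to a primitive. The $1$-form
$\widetilde\Phi_k^*\beta-k\vartheta$ on $\widetilde\fS$ is invariant
under the circle action and vanishes on its generator. It therefore
descends to a $1$-form $\gamma_k$ on $\fS$, and by (\ref{e:theta})
\begin{equation}\label{e:gamma}
\Phi_k^*\omega_{FS}=k\,\Omega+d\gamma_k,\qquad
\gamma_k(W)=\frac{\im\cP_k(W)}{\cN_k}\sim\sum_{j\ge0}k^{-j}\gamma^{(j)}(W).
\end{equation}
On a compact smooth family the last expansion is uniform and has smooth
coefficients. Each derivative of $\gamma_k$ with respect to the
parameters is bounded by a power of $k$, since this is true of the
derivatives of $K_k$ and $\cN_k\to1$. By (\ref{e:interp}) the expansion
holds in $\cC^\infty$, and may be differentiated term by term. Hence
$\Omega_0=\Omega$ and $\Omega_j=d\gamma^{(j-1)}$ for $j\ge1$. This
proves Theorem \ref{t:1}.

For the Corollary, let $F\in\cC^\infty(M)$ be real and set
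$\widehat F(L,\lambda)=\int_LF\lambda^2$. These functions separate
pairs with $\lambda>0$. They also detect nonzero tangent vectors.
Indeed
$$d\widehat F(W)=\int_L\big(dF(v)\,a^2+2Fab\big),$$
and we may choose $F$ with $F|_L=b/a$ and $dF(v)=|v|^2$. By
compactness, finitely many of them, $\widehat F_1,\dots,\widehat F_p$,
embed $\Sigma$ in $\mathbb{R}^p$.

Consider on $\mathbb{P}H_k^*$ the real function
$F^{[k]}([\phi])=(\phi\circ\Pi_kF,\phi)/(\phi,\phi)$. Then
$$F^{[k]}\circ\Phi_k=\cN_k^{-1}\,(k/4\pi)^{m/2}\iint a(x)\,a(y)\,K_{k,F}.$$
As in Lemma \ref{l:QRS}, the normalized kernel lies in $\cK_0$, with
symbol $Fe^{-|\zeta|^2}$. By Lemma \ref{l:calc} and (\ref{e:interp}),
$F^{[k]}\circ\Phi_k\to\widehat F$ in $\cC^1(\Sigma)$. Embeddings of a
compact manifold form a $\cC^1$-open set. So for $k\gg0$ the map
$(F_1^{[k]},\dots,F_p^{[k]})\circ\Phi_k$ embeds $\Sigma$, and hence so
does $\Phi_k$. \hfill$\square$

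\subsection{Proof of Theorem \ref{t:2}}

The vector $W_k/k$ is obtained by multiplying the component $j$ of $W$
by $k^{-j/2}$. Thus (\ref{e:pull}) becomes
\begin{equation}\label{e:Hk}
\cH_k(W,W')=\frac2{\cN_k}\sum_{j,j'}k^{-(j+j')/2}\,T^{jj'}(W,W')
-\frac{2\,\cP_k(W_k/k)\,\overline{\cP_k(W'_k/k)}}{\cN_k^2}.
\end{equation}
By Corollary \ref{c:NP} and the constraints on $f$ and $\ell$, we have
$\cP_k(W_k/k)=O(k^{-1/2})\|W\|_0$. By Proposition \ref{p:blocks} and
(\ref{e:l2}), the forms $k^{-(j+j')/2}T^{jj'}$ are uniformly bounded on
$L^2$, and differ from $k^{-(j+j')/2}T_\circ^{jj'}$ by $O(k^{-1/2})$ in
norm. Since $\cN_k=1+O(k^{-1})$, this proves i).

If $m=n$, only $j,j'\in\{0,2\}$ occur. Then
$k^{-(j+j')/2}T^{jj'}\in\cK_0$, and $\cP_k(W_k/k)$ has an expansion in
$k^{-1},k^{-2},\dots$ Lemma \ref{l:calc} gives the expansion in ii). By
i), its leading term is
$$2\,(b-iaf,\,b'-iaf')=(G-i\Omega)(W,W').$$

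For optimality we use the following consequence of Weyl's law, valid
for $m\ge1$. For each $t>0$ there are real functions $e_k$ on $L$ with
\begin{equation}\label{e:eig}
\|e_k\|_0=1,\qquad \Delta e_k=k\,t_k\,e_k,\qquad t_k\to t .
\end{equation}
Their products with a fixed smooth function have integral
$O(k^{-\infty})$. Take $t=1$, $f=0$ and $b=e_k-(e_k,a)\,a$. By i),
$\cH_k(W,W)\to2e^{-1}$. The symbol of $T^{00}$ is $e^{-|\zeta|^2}$, so
Lemma \ref{l:calc} gives $k^{-j}\cH^{(j)}(W,W)\to2(-1)^j/j!$. The left
side of the inequality in ii) therefore has a nonzero limit. But
$k^{-N}\|W\|_s^2\to0$ when $s<N$. \hfill$\square$

\subsection{Proof of Theorem \ref{t:3}}

As $\lambda$ is nowhere zero, $G^{1/2}$ is equivalent to $\|\cdot\|_0$.

\medskip\noindent\emph{Statement i).} The model in Theorem \ref{t:2} i)
is a linear combination of terms
$\big(F(\Delta/k)\sigma,\sigma'\big)$. Here $\sigma$ is one of $b$,
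$af$, $a\nu$, and $F(t)=(1+t)^le^{-t}$ with $l\in\{0,1,2\}$. Replacing
each $F$ by $F(0)=1$ yields $G-i\Omega$. Since $F$ is bounded and
continuous, the spectral condition is sufficient.

Conversely, define $\mathbb{J}W$ by
$(af,a\nu,b)\mapsto(-b,aJ\nu,af)$. This preserves the constraints and
the metric $G$, and $\Omega(W,\mathbb{J}W)=G(W,W)$. For a $G$-unit
vector $W$, Theorem \ref{t:2} i) gives
\begin{multline*}
\im(\cH_k-G+i\Omega)(W,\mathbb{J}W)=2\big(F_1(\Delta/k)b,b\big)
+2\big(F_1(\Delta/k)(af),af\big)\\
+\big(F_0(\Delta/k)(a\nu),a\nu\big)+O(k^{-1/2}),
\end{multline*}
where $F_0(t)=1-e^{-t}$ and $F_1(t)=1-(1+t)e^{-t}$. Both functions
vanish at $0$ and increase strictly. So the spectral condition is
necessary.

If $W$ has frequency at most $\mu$, the projections in question have
norm at most $C\mu(\epsilon k)^{-1/2}\|W\|_0$. Hence
$\mu_k=o(k^{1/2})$ suffices for the last assertion of i).

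We now show that $\mu_k=o(k^{1/2})$ is necessary, both in i) and in
ii). Suppose $\mu_k^2\ge2tk$ along a subsequence, with $t>0$. Take
$e_k$ as in (\ref{e:eig}). Let $W=W(f,0,0)$ and $W'=W(0,0,\ell')$,
where $f$ and $b'$ are obtained from $e_k$ by subtracting the
constants, of size $O(k^{-\infty})$, that the constraints require. Then
$$k^{-1}\Phi_k^*\omega_{FS}(W,W')=-\im\cH_k(W,W')
=2(1+t)e^{-t}\int_La\,e_k^2+o(1),$$
whereas $\Omega(W,W')=2\int_La\,e_k^2+o(1)$. As
$|\int_La\,e_k^2|\ge\min|a|>0$, convergence fails.

\medskip\noindent\emph{Statement ii).} By (\ref{e:table}), the only
block that may lie outside $\cK_0$ is
$B=k^{-1}\im T^{22}\in\cK_{-1}$. Let
$\tau=\frac16\sum_l\partial_{\zeta_l}^2\sC$, a linear form on
$TL\cong T^*L$. We claim that
\begin{equation}\label{e:symB}
\sym_{-1}(B)=i\,a^2(1+|\zeta|^2)\,e^{-|\zeta|^2}
\Big[\tfrac23(1+|\zeta|^2)\,\sC(\zeta)-|\zeta|^2\,\tau(\zeta)\Big].
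\end{equation}

For $W=W(f,0,0)$, the section $\xi$ has type $(0,1)$, and
$u=\cA f-ik\cM f$ with
$$\cA f=\tfrac12\,a\,g(\sH,J\nabla f),\qquad \cM f=af+k^{-1}d^*(a\,df).$$
Inserting $\cM$ preserves the index and multiplies the symbol by
$a(1+|\zeta|^2)$. By Lemma \ref{l:QRS}, modulo $\cK_0$,
\begin{align*}
k^{-1}T^{22}(f,f')\equiv{}&k\,Q(\cM f,\cM f')+i\,Q(\cA f,\cM f')-i\,Q(\cM f,\cA f')\\
&-i\,R(\cM f,\xi')+i\,\overline{R(\cM f',\xi)}.
\end{align*}
By Lemma \ref{l:QRS} and (\ref{e:sym}), on real functions
$$\sym_1(\im Q)=i\,e^{-|\zeta|^2}\big(\tfrac23\sC(\zeta)-\tau(\zeta)\big).$$

Each of the last four terms has a symbol equal to
$a^2(1+|\zeta|^2)e^{-|\zeta|^2}$ times a linear form in $\zeta$. This
is immediate for the terms containing $\cA$. For the first term in $R$,
Lemma \ref{l:QRS} and (\ref{e:sym}) show that the remaining factor is a
constant multiple of
$$-4\,(\nabla_\zeta\omega)(\zeta,\zeta-iJ\zeta)
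+2\sum_l(\nabla_{U_l}\omega)(U_l,\zeta-iJ\zeta),$$
where $(U_l)$ is an orthonormal basis of $T_yL$. The cubic part
vanishes by (\ref{e:type}). Transposing or conjugating a form replaces
its symbol $s(\zeta)$ by $s(-\zeta)$ or $\overline{s(-\zeta)}$. So the
same holds for the second term in $R$, and for imaginary parts.
Consequently, for some linear form $\Lambda$,
$$\sym_{-1}(B)=i\,a^2(1+|\zeta|^2)\,e^{-|\zeta|^2}
\Big[(1+|\zeta|^2)\big(\tfrac23\sC-\tau\big)+\Lambda\Big].$$

The linear Taylor term $ia^2(\Lambda-\tau)$ is the principal symbol of
the operator $D_0$ attached to $B$ by Lemma \ref{l:calc}. By Theorem
\ref{t:1},
$$-2\int_LD_0f\cdot f'=\Omega\big(W(f,0,0),W(f',0,0)\big)=0$$
for all $f,f'$ in a subspace of codimension one. A differential
operator of finite rank on $L$ is zero. Thus $\Lambda=\tau$, which
proves (\ref{e:symB}).

If $\sC\equiv0$, the symbol vanishes and all the blocks
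$k^{-1}\im T^{jj'}$ lie in $\cK_0$. Lemma \ref{l:calc} then bounds
$(k^{-1}\Phi_k^*\omega_{FS}-\Omega)(W,W')$ by
$Ck^{-1}\|W\|_1\|W'\|_1$. Hence $\mu_k=o(k^{1/2})$ is sufficient, and
we saw above that it is necessary.

Suppose $\sC\not\equiv0$. Theorem \ref{t:1} with $N=1$ bounds the error
by $C\mu_k^3/k$, so $\mu_k=o(k^{1/3})$ is sufficient. For the converse,
(\ref{e:pull}), (\ref{e:symB}) and Lemma \ref{l:calc} give
$$\Omega_1\big(W(f,0,0),W(f',0,0)\big)=\int_LDf\cdot f'+O(\|f\|_0\|f'\|_0),$$
where $D$ is a third order differential operator with principal symbol
$-2ia^2\big(\frac23\sC-|\zeta|^2\tau\big)$. This symbol is not
identically zero. Indeed,
$$\sum_l\partial_{\zeta_l}^2\Big(\tfrac23\sC-|\zeta|^2\tau\Big)
=4\tau-(2m+4)\tau=-2m\,\tau,$$
so its vanishing would force first $\tau=0$ and then $\sC=0$.

Choose a real function $\phi$ and a nonzero real bump function $\chi_0$
on $L$ such that the imaginary part of this symbol at $d\phi$ has a
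fixed nonzero sign on the support of $\chi_0$. For $t\gg0$, the
functions $f_t=\chi_0e^{it\phi}$ satisfy
$$\Big|\int_LDf_t\cdot\overline{f_t}\Big|\ge c\,t^3,\qquad
\|f_t\|_s\le C_s\,t^s\quad(s\ge0).$$
Take $t=\epsilon\mu$. Let $f_t^\flat$ be the projection of $f_t$ to
$\{\Delta\le\mu^2\}$, minus the constant that makes its
$\lambda^2$-mean zero. Then
$$\|f_t-f_t^\flat\|_{3/2}\le C\mu^{-1}\|f_t\|_{5/2}+C\le C\epsilon\,t^{3/2}+C .$$
Fixing $\epsilon$ small, we get
$|\int_LDf_t^\flat\cdot\overline{f_t^\flat}|\ge c\,t^3/2$ for
$\mu\gg0$. Passing to real and imaginary parts, we find $W,W'$ of
frequency at most $\mu$, with $\|W\|_0,\|W'\|_0\le1$ and
$|\Omega_1(W,W')|\ge c'\mu^3$.

If $\mu_k\ge\delta k^{1/3}$ along a subsequence, apply this with
$\mu=\delta k^{1/3}$. Theorem \ref{t:1} with $N=2$ gives
$$\big|(k^{-1}\Phi_k^*\omega_{FS}-\Omega)(W,W')\big|
\ge c'\,\frac{\mu^3}k-C\,\frac{\mu^5}{k^2}=c'\delta^3-O(k^{-1/3}),$$
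and convergence fails. \hfill$\square$

\subsection{Proof of Theorem \ref{t:4}}

Here $\xi$ has type $(0,1)$ and the elements of $H_k$ are holomorphic,
so $\cP_k(W)=Q(u,a)$. For fixed real functions $\sigma,\sigma'$ on $L$,
Theorem 2 of \cite{tiba} gives
$$\re Q(\sigma,\sigma')=\int_L\sigma\sigma'
+\frac1k\int_L\sigma\,(V\sigma'-\Delta\sigma')+O(k^{-2}).$$
That paper assumes trivial holonomy and curvature $-2i\omega$; we apply
it to $A^{\otimes r}$ with the K\"ahler form $r\omega/2$. Also
$\im Q(\sigma,\sigma')=O(k^{-1})$, by Lemmas \ref{l:calc} and
\ref{l:QRS}. Insert (\ref{e:uxi}) in (\ref{e:gamma}), and use
$\int_Lfa^2=0$ and $d^*(a\,da)=a\Delta a-|da|^2$:
$$\gamma^{(0)}(W)=-\int_Laf\,(Va-\Delta a)-\int_Lf\,d^*(a\,da)=-\int_Lf\,\varsigma .$$
On $\widetilde\fS$, therefore, $\vartheta+k^{-1}\gamma^{(0)}$ is the
$1$-form $-\int_Lf\varrho_k$. Indeed, the two agree when
$\int_Lf\lambda^2=0$, and also on the fibres, since
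$\int_L\varrho_k=1$. By (\ref{e:wein}),
$$\Omega+k^{-1}\Omega_1=\Psi_k^*\Omega_{\mathrm{Wein}},$$
and the estimate is Theorem \ref{t:1} with $N=2$. \hfill$\square$

\end{document}
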